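\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\re}{Re}

\title[Covector Spaces of Tropical Phased Matroids]{Covector Spaces of Tropical Phased Matroids:\\ Universality and Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
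The non-zero covectors of an oriented matroid of rank $r$ form a sphere of dimension $r-1$. The topological representation problem for tropical phased matroids asks whether their non-zero covectors form a sphere of dimension $2r-1$, at least up to homotopy. We show that the answer is negative in every rank $r\geq 2$, even for realizable matroids. There are twelve vectors in $\C^2$ whose covector space is disconnected, and the product of a circle with any finite simplicial complex occurs as a union of components of a covector space. On the positive side, the inverse limit of the covector spaces of all configurations in $\C^r$ has the \v{C}ech cohomology of the expected sphere, and realizable matroids of corank at most two give homotopy spheres.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The covectors of an oriented matroid generalize the sign patterns of the points of a real linear space. By the topological representation theorem of Folkman and Lawrence \cite{FL78}, the order complex of the non-zero covectors is a sphere of dimension $r-1$, where $r$ is the rank. Olarte, Rinc\'on, and Smith recently extended this to all oriented valuated matroids \cite{ORS26}.

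Over the complex numbers, the sign of a number is replaced by its phase. The resulting complex matroids were studied by Anderson and Delucchi \cite{AD12}, and they fit into the theory of matroids over hyperfields of Baker and Bowler \cite{BB19}, for which covectors were developed in \cite{And19}. For topological questions one works with Viro's \emph{tropical phase hyperfield} $\Phi=\{0\}\cup S^1$, over which orthogonality is a closed condition (see \cite{Vir10, AD19, AG24}). A strong matroid $\calM$ over $\Phi$ is called a \emph{tropical phased matroid}. Its non-zero covectors form a topological poset. We call the order complex $\Sigma(\calM)$ of this poset the \emph{covector space} of $\calM$.

The complex counterpart of the Folkman--Lawrence theorem is the following problem, which to our knowledge goes back to Anderson:
\begin{quote}
\emph{If $\calM$ is a tropical phased matroid of rank $r$, is $\Sigma(\calM)$ homeomorphic, or at least homotopy equivalent, to $S^{2r-1}$?}
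\end{quote}
This is clear in rank one. Alvarez proved that the covector space of a single circuit on $n$ elements is homeomorphic to $S^{2n-3}$ (see \cite[\S 2.3.2]{AG24}), which is the case of corank one. We show that the answer is negative in general.

\begin{maintheorem}[Theorem \ref{thm:twelve}]\label{main:twelve}
There is a realizable tropical phased matroid of rank $2$ on $12$ elements whose covector space is disconnected.
\end{maintheorem}

In rank two, covectors correspond to single-element extensions. The closest real results are therefore the disconnected extension spaces of Mn\"ev and Richter-Gebert \cite{MRG93} and, for realizable oriented matroids, of Liu \cite{Liu20}. As in those works, our obstruction is a cycle of local conditions that block each other. For oriented matroids this phenomenon requires rank at least four.

The additional components can be prescribed freely. This gives a universality theorem in the spirit of Mn\"ev \cite{Mne88}.

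\begin{maintheorem}[Theorem \ref{thm:universal}]\label{main:universal}
Let $r\geq 2$ and let $K$ be a non-empty finite simplicial complex. There is a realizable tropical phased matroid $\calM$ of rank $r$ such that $S^1\times |K|$ is homeomorphic to a proper open and closed subset of $\Sigma(\calM)$.
\end{maintheorem}

The sphere reappears if the ground set is allowed to grow. Let $V$ be a complex vector space of dimension $r$. Every finite spanning set $E\subset V^*\setminus\{0\}$ defines a tropical phased matroid $\calM_E$, and the spaces $\Sigma(\calM_E)$ form an inverse system under restriction.

\begin{maintheorem}[Theorem \ref{thm:limit}]\label{main:limit}
There is an isomorphism
\[
\varinjlim_E H^*\big(\Sigma(\calM_E)\big)\cong H^*(S^{2r-1}).
\]
For each $E$, the cohomology of $\Sigma(\calM_E)$ is the direct sum of $H^*(S^{2r-1})$ and a subgroup that is killed by adding finitely many elements to $E$.
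\end{maintheorem}

Inverse limits of tropicalizations go back to Payne \cite{Pay09}. The real counterpart of our limit is, up to a global sign, the signed Goldman--Iwahori space of K\"uhn and Kuhrs \cite[Theorem A]{KK24}. The proof of Theorem \ref{main:limit} uses a complex version of their hyperplane separation argument \cite[\S 7]{KK24}. Finally, Proposition \ref{prop:corank} shows that the homotopy version of the problem has a positive answer for realizable matroids of corank at most two.

\subsection*{Conventions}
We write $\ph(z)=z/|z|$ for $z\in\C\setminus\{0\}$ and $\ph(0)=0$. We order $\Phi$ by $0<x$ for all $x\in S^1$, and $\Phi^E$ coordinatewise. ``Between'' allows equality. Cohomology is \v{C}ech cohomology with integer coefficients, which agrees with singular cohomology for compact polyhedra.

\section{Matroids over the Tropical Phase Hyperfield}

We recall covectors in the realizable case, which is the only one we need, and embed the covector space into a complex vector space. We then give a criterion for a set of covectors to be a union of components.

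\subsection{Covectors}
Call a non-empty finite family of complex numbers \emph{balanced} if $0$ lies in the convex hull of its members of maximal modulus. For $x_1,\dots,x_k\in\Phi$, the hyperfield relation $0\in x_1\boxplus\dots\boxplus x_k$ says exactly that the family is balanced.

Let $V$ be a complex vector space of dimension $r\geq 1$ and let $E\subset V^*\setminus\{0\}$ be a finite spanning set. A \emph{circuit} is a linear dependence $\sum_e\lambda_e e=0$ with minimal non-empty support. The vectors $(\ph\lambda_e)_{e\in E}$ are the circuits of a strong $\Phi$-matroid $\calM_E$ of rank $r$ \cite{BB19}. Matroids of this form are called \emph{realizable}.

\begin{definition}
A vector $z\in\C^E$ \emph{satisfies} a circuit $\lambda$ if the family $(\ph(\lambda_e)z_e)_{\lambda_e\neq0}$ is balanced. A \emph{covector} of $\calM_E$ is an element of $\Phi^E$ that satisfies all circuits.
\end{definition}

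Some authors include a complex conjugation in this condition. This conjugates all covectors and does not affect any of our statements. The circle $S^1$ acts on covectors by scalar multiplication.

\subsection{The Covector Space}
A point of the order complex $\Sigma(\calM_E)$ is a formal convex combination of a chain of non-zero covectors. The topology is induced from the join, over all $k$, of the compact spaces of covectors with exactly $k$ non-zero entries (see \cite{Ziv98} and \cite[\S 1.3]{AG24}).

\begin{lemma}\label{lem:model}
Evaluating convex combinations in $\C^E$ is a homeomorphism
\[
\Sigma(\calM_E)\cong\big\{z\in\C^E \bigm| \max\nolimits_e|z_e|=1 \text{ and } z \text{ satisfies all circuits}\big\}.
\]
\end{lemma}
\begin{proof}
For $0<t\leq 1$, let $z^t\in\Phi^E$ have the entry $\ph(z_e)$ if $|z_e|\geq t$, and $0$ otherwise. Then $z$ satisfies a circuit if and only if all $z^t$ do. If $1=t_1>\dots>t_k$ are the non-zero moduli of the entries of $z$ and $t_{k+1}=0$, then $z=\sum_j(t_j-t_{j+1})z^{t_j}$. This is the only way to write $z$ as a convex combination of a chain in $\Phi^E\setminus\{0\}$ with positive coefficients. So evaluation is a continuous bijection from a compact space to a Hausdorff space.
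\end{proof}

We use this identification from now on. In particular, $\Sigma(\calM_E)$ is compact and semialgebraic, hence a polyhedron. If $B\subseteq E$ is a basis, then $\max_e|z_e|$ is attained on $B$. Indeed, an entry of larger modulus would be the only term of maximal modulus in its fundamental circuit. Hence restriction defines a map $\Sigma(\calM_E)\to\Sigma(\calM_{E'})$ for every spanning subset $E'\subseteq E$.

\begin{definition}
A set $\calZ$ of covectors with full support is \emph{isolated} if
\begin{enumerate}[(i)]
\item it is open and closed in the space of covectors with full support, and
\item no non-zero covector lies strictly below an element of $\calZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:isolated}
If $r\geq 2$, then an isolated set $\calZ$ is a proper open and closed subset of $\Sigma(\calM_E)$.
\end{lemma}
\begin{proof}
The set $\calZ$ is compact, hence closed. Let $z\in\Sigma(\calM_E)$ be close to $X\in\calZ$. Then $\ph(z)$ is a covector with full support close to $X$, so it lies in $\calZ$. Since $0\neq z^1\leq\ph(z)$, condition (ii) gives $z^1=\ph(z)$, and so $z=\ph(z)\in\calZ$. Thus $\calZ$ is open. If $y\in V$ is a non-zero vector in the kernel of some element of $E$, then $(\ph e(y))_{e\in E}$ is a non-zero covector outside of $\calZ$.
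\end{proof}

\section{Nearly Collinear Triples}

In this section, we work in rank two. We show that near the constant covector only the nearly collinear triples of a planar point set impose conditions. By perturbing the points, we turn these conditions into prescribed linear inequalities. This leads to the proof of Theorem \ref{main:twelve}.

\subsection{Planar Point Sets}
Let $P\subset\C$ be a finite set with at least two points. We write $\calM_P$ for the matroid of the linear forms $e_p(s,t)=s+pt$ on $\C^2$, where $p\in P$. Up to scaling, the circuits are
\begin{equation}\label{eq:circuit}
(v-w)e_u+(w-u)e_v+(u-v)e_w=0
\end{equation}
for distinct $u,v,w\in P$. They do not change if $P$ is translated.

\begin{definition}
A \emph{frame} is a finite set $F\subset\C$ such that
\begin{enumerate}[(i)]
\item $F$ is not contained in a real line and has no four collinear points, and
\item the signed areas of the collinear triples of $F$, as functions of the positions of the points, have linearly independent differentials at $F$.
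\end{enumerate}
\end{definition}

We write a collinear triple as $(u,v,w)$, where $v$ is the middle point. A \emph{perturbation} $F'$ of $F$ moves every $p\in F$ to a nearby point $p'$. We keep $F$ as the index set for $\calM_{F'}$. For a collinear triple $(u,v,w)$ of $F$, define the small angles
\[
\alpha=\arg\frac{w'-v'}{w'-u'},\qquad \beta=\arg\frac{w'-u'}{v'-u'}.
\]
If $\Delta$ is the signed area of $(u',v',w')$, then
\begin{equation}\label{eq:sines}
|w'-v'|\sin\alpha=|v'-u'|\sin\beta=\frac{2\Delta}{|w'-u'|}.
\end{equation}

\begin{lemma}\label{lem:local}
For every frame $F$ there is $\varepsilon>0$ with the following property. Let $F'$ be a perturbation and let $x\in\R^F$, with $|p'-p|<\varepsilon$ and $|x_p|<\varepsilon$ for all $p\in F$. Put $X=(\exp(ix_p))_{p\in F}$.
\begin{enumerate}[(a)]
\item The vector $X$ is a covector of $\calM_{F'}$ if and only if every collinear triple $(u,v,w)$ of $F$ fulfills
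\begin{equation}\label{eq:local}
(x_v-x_u-\alpha)(x_w-x_v-\beta)\geq0.
\end{equation}
\item No non-zero covector of $\calM_{F'}$ lies strictly below $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $u,v,w\in F$ are not collinear, then $0$ lies in the interior of the convex hull of the phases of $v-w$, $w-u$, and $u-v$. This persists under small perturbations, so $X$ satisfies the corresponding circuit. For a collinear triple, divide \eqref{eq:circuit} for $F'$ by $w'-u'$. The three terms to be balanced are then
\[
-\exp\big(i(x_u+\alpha)\big),\qquad \exp(ix_v),\qquad -\exp\big(i(x_w-\beta)\big).
\]
Since all angles are small, they are balanced if and only if $x_v$ lies between $x_u+\alpha$ and $x_w-\beta$. This is \eqref{eq:local}.

(b) Let $Y<X$ be a non-zero covector and let $Y_u=0$. By \eqref{eq:circuit}, the quotient $Y_p/\ph(p'-u')$ is independent of $p\neq u$. It is therefore non-zero, and $Y_p=X_p$ for all $p\neq u$. Choose $p,q\in F$ such that $u,p,q$ are not collinear. Then $\ph(p-u)\neq\ph(q-u)$, whereas $X_p$ and $X_q$ are both close to $1$. For small $\varepsilon$ this is a contradiction.
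\end{proof}

\subsection{Marked Frames}
Let $F$ be a frame and $f\colon F\to\R$ a function. Put $f[p,q]=(f(q)-f(p))/|q-p|$. We call a collinear triple $(u,v,w)$ \emph{convex} if $f[u,v]<f[v,w]$, \emph{concave} if $f[u,v]>f[v,w]$, and \emph{flat} if $f$ is constant on it. Thus a triple is convex if $f(v)$ is smaller than the value interpolated linearly from $f(u)$ and $f(w)$, and concave if it is larger.

\begin{definition}
A \emph{marked frame} consists of a frame $F$, a function $f\colon F\to\R$ for which every collinear triple is convex, concave, or flat, and the following data:
\begin{enumerate}[(i)]
\item for every convex triple, an arrow from one of its ends to its middle point;
\item for every concave triple, an arrow from its middle point to one of its ends;
\item for every arrow, a real number, called its \emph{weight}.
\end{enumerate}
Its \emph{solution space} $L$ is the set of $y\in\R^F$, modulo constant vectors, such that
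\begin{align*}
&y_q-y_p\geq c &&\text{for every arrow } p\to q \text{ of weight } c,\\
&y_v \text{ lies between } y_u \text{ and } y_w &&\text{for every flat triple } (u,v,w).
\end{align*}
The marked frame is \emph{strongly connected} if every point can be reached from every other point along a directed path of arrows.
\end{definition}

\begin{proposition}\label{prop:realize}
Let $F$ be a strongly connected marked frame with solution space $L$. There is a perturbation $F'$ such that $\calM_{F'}$ has an $S^1$-invariant isolated set that is equivariantly homeomorphic to $S^1\times L$.
\end{proposition}
\begin{proof}
Fix $p_0\in F$ and normalize solutions by $y_{p_0}=0$. Summing the inequalities along directed paths to and from $p_0$ shows that $L$ is compact. Choose $R$ such that $L$ is contained in the open box
\[
U=\{y\in\R^F\mid y_{p_0}=0,\ |y_p|<R\text{ for all }p\}.
\]
Label the convex triples so that the arrow is $u\to v$, and the concave triples so that it is $v\to w$. By \eqref{eq:sines}, the differentials of $\alpha$ and $\beta$ at $F$ are non-zero multiples of the differential of the area. Hence the map that records one of these two angles for every collinear triple is a submersion at $F$, and it has a smooth local section. For small $\delta>0$ we can therefore choose $F'$ with $|p'-p|=O(\delta)$ and
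\begin{align*}
\alpha&=\delta\big(f(v)-f(u)\big)+\delta^2c &&\text{for convex triples},\\
\beta&=\delta\big(f(w)-f(v)\big)+\delta^2c &&\text{for concave triples},\\
\alpha&=0 &&\text{for flat triples},
\end{align*}
where $c$ is the weight of the respective arrow. By \eqref{eq:sines}, we have $\beta=0$ for flat triples, and for all triples
\[
\frac{\alpha}{|v-u|}=\frac{\beta}{|w-v|}+O(\delta^2).
\]

Let $x=\delta f+\delta^2y$ with $y\in U$. The following estimates are uniform in $y$. For a convex triple, the two factors in \eqref{eq:local} are
\[
\delta^2(y_v-y_u-c)\quad\text{and}\quad \delta\,|w-v|\,\big(f[v,w]-f[u,v]\big)+O(\delta^2).
\]
The second one is positive for small $\delta$, so \eqref{eq:local} becomes $y_v-y_u\geq c$. For a concave triple, the factors are
\[
\delta\,|v-u|\,\big(f[u,v]-f[v,w]\big)+O(\delta^2)\quad\text{and}\quad\delta^2(y_w-y_v-c),
\]
so \eqref{eq:local} becomes $y_w-y_v\geq c$. For a flat triple, it says that $y_v$ lies between $y_u$ and $y_w$. By Lemma \ref{lem:local} (a), the vector $\exp(ix)$ is thus a covector if and only if $y\in L$.

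For small $\delta$, the map $(\zeta,y)\mapsto\zeta\exp\big(i(\delta f+\delta^2y)\big)$ is a homeomorphism from $S^1\times U$ onto an open subset of $(S^1)^F$. The covectors in this open subset form the image of the compact set $S^1\times L$. This image is therefore open and closed among the covectors with full support. By Lemma \ref{lem:local} (b), it is isolated.
\end{proof}

\subsection{Twelve Points}
It remains to find a strongly connected marked frame.

\begin{example}\label{ex:Q}
Let $Q\subset\R^2=\C$ consist of the following points, with indices read modulo $4$:
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
a_j&(0,0)&(21,0)&(21,21)&(0,21)\\
b_j&(18,12)&(9,18)&(3,9)&(12,3)\\
c_j&(14,0)&(21,14)&(7,21)&(0,7)
\end{array}
\]
The quarter turn of the square $a_0a_1a_2a_3$ raises all indices by one (see Figure \ref{fig:Q}). We have
\begin{equation}\label{eq:Q}
b_j=\tfrac17a_j+\tfrac67c_{j+1},\qquad b_j=\tfrac47a_{j+2}+\tfrac37c_j,\qquad c_j=\tfrac13a_j+\tfrac23a_{j+1}.
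\end{equation}
These twelve triples are the only collinear ones. Indeed, the slopes from $a_0$ and from $c_0$ to the other eleven points are
\begin{align*}
a_0&:\quad 0,\ 0,\ \tfrac23,\ \tfrac23,\ 3,\ 3,\ \infty,\ \infty,\ \tfrac14,\ 1,\ 2,\\
c_0&:\quad 0,\ 0,\ 3,\ 3,\ -\tfrac32,\ -\tfrac32,\ 2,\ -3,\ -\tfrac12,\ -\tfrac{18}5,\ -\tfrac9{11}.
\end{align*}
All repetitions are accounted for by \eqref{eq:Q}, and the points $b_j$ form a square.

Order the points so that the $a_j$ come first and the $b_j$ last. Then each $c_j$ is the last point of one collinear triple, and each $b_j$ is the last point of two triples on non-parallel lines. The Jacobian of the areas is block triangular with diagonal blocks of full row rank. So $Q$ is a frame.

Put $f(a_j)=-1$, $f(b_j)=0$, and $f(c_j)=1$. For the three families in \eqref{eq:Q}, the interpolated values at the middle point are $\frac57$, $-\frac17$, and $-1$. Hence the first family is convex and the other two are concave. We give them the arrows
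\[
a_j\to b_j,\qquad b_j\to c_j,\qquad c_j\to a_{j+1},
\]
respectively, all of weight $0$. The arrows form one directed cycle through all twelve points. Thus $Q$ is strongly connected, and its only solutions are the constant vectors.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.19]
\foreach \n/\x/\y in {a0/0/0,a1/21/0,a2/21/21,a3/0/21,b0/18/12,b1/9/18,b2/3/9,b3/12/3,c0/14/0,c1/21/14,c2/7/21,c3/0/7}
  {\node[circle,fill,inner sep=1.2pt] (\n) at (\x,\y) {};}
\foreach \p/\q in {a0/a1,a1/a2,a2/a3,a3/a0,a0/c1,a1/c2,a2/c3,a3/c0,a2/c0,a3/c1,a0/c2,a1/c3}
  {\draw[gray] (\p)--(\q);}
\foreach \p/\q in {a0/b0,b0/c0,c0/a1,a1/b1,b1/c1,c1/a2,a2/b2,b2/c2,c2/a3,a3/b3,b3/c3,c3/a0}
  {\draw[thick,-stealth] (\p)--(\q);}
\node[below] at (a0) {$a_0$}; \node[below] at (a1) {$a_1$};
\node[above] at (a2) {$a_2$}; \node[above] at (a3) {$a_3$};
\node[below] at (c0) {$c_0$}; \node[right] at (c1) {$c_1$};
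\node at (19.3,10.5) {$b_0$};
\end{tikzpicture}
\caption{The marked frame $Q$.}\label{fig:Q}
\end{figure}

\begin{theorem}\label{thm:twelve}
There is a set $P\subset\C$ of twelve points such that $\Sigma(\calM_P)$ is disconnected. One of its components is a circle.
\end{theorem}
\begin{proof}
The solution space of $Q$ is a point. Apply Proposition \ref{prop:realize} and Lemma \ref{lem:isolated}.
\end{proof}

\begin{remark}
No special position is needed. If all arrows of $Q$ have negative weights, then $L$ is a simplex of dimension $11$. The estimates in the proof of Proposition \ref{prop:realize} are uniform for bounded weights. So all point sets near the one constructed for the weights $-1$ have an isolated set of this kind. Hence $\Sigma(\calM_P)$ is disconnected for a non-empty open set of twelve-point configurations.
\end{remark}

\section{The Universality Theorem}

In this section, we prove Theorem \ref{main:universal}. In every solution, a copy of $Q$ behaves like a single variable. We use such copies to impose inequalities between arbitrary points of a frame, and then glue matroids of rank two to reach higher rank.

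\subsection{Attaching Copies of \texorpdfstring{$Q$}{Q}}
Write $a=a_1$, $b=b_0$, and $c=c_2$ in this subsection. These points of $Q$ are not collinear, and neither $\{a,b\}$ nor $\{b,c\}$ is contained in a collinear triple.

\begin{lemma}\label{lem:attach}
Let $F$ be a frame and let $p,q\in F$ be distinct. There is a real affine automorphism $A$ of the plane such that $A(Q)$ is disjoint from $F$ and $F\cup A(Q)$ is a frame. Its collinear triples are those of $F$, those of $A(Q)$, and the two triples $(p,Ab,Ac)$ and $(q,Ab,Aa)$.
\end{lemma}
\begin{proof}
Choose a point $g$ on none of the lines spanned by $F$. For $\sigma,\tau>0$, define $A$ by
\[
Ab=g,\qquad Ac=g+\sigma(g-p),\qquad Aa=g+\tau(g-q).
\]
The lines through $g,p$ and through $g,q$ contain no further points of $F$. Every point of $Q\setminus\{a,b,c\}$ has the form $b+\lambda(c-b)+\mu(a-b)$ with $\lambda\mu\neq0$. Its image lies in the direction $\lambda\sigma(g-p)+\mu\tau(g-q)$ from $g$. So for all but finitely many ratios $\sigma:\tau$, the lines joining $g$ to these images miss $F$.

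Fix such a ratio and scale $\sigma,\tau$ by a common small factor. Then $A(Q)$ is close to $g$ and misses all lines spanned by $F$. A line spanned by $A(Q)$ that avoids $g$ moves through distinct parallel lines as the factor varies, so it meets $F$ for only finitely many factors. For any other small factor, the collinear triples are as claimed.

It remains to show that the areas of these triples can be changed arbitrarily to first order. Since $F$ and $A(Q)$ are frames, we can choose velocities of the points that have the desired effect on their own triples. Now add to the velocities on $A(Q)$ an affine vector field that vanishes at $g$. This has no effect on the collinear triples of $A(Q)$. Its values at $Ac$ and $Aa$ are arbitrary, so we can use them to adjust the two new triples.
\end{proof}

Suppose that $F$ is marked and that $f(p)=f(q)=0$. Give $A(Q)$ the marking of $Q$. Then $f$ has the values $0,0,1$ on $(p,g,Ac)$ and $0,0,-1$ on $(q,g,Aa)$. So the first triple is convex and the second is concave. We give them the arrows $p\to g$ of weight $0$ and $g\to q$ of an arbitrary weight $d$. The new conditions on $y$ are that it is constant on $A(Q)$ and that
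\[
y_p\leq y_g,\qquad y_q-y_g\geq d.
\]
Since $f(g)=0$, we can repeat this for the pair $(g,p)$ in place of $(p,q)$, with weight $0$. This adds a copy of $Q$ with base point $g'$ and the conditions $y_g\leq y_{g'}\leq y_p$. Now $y$ equals $y_p$ on both copies. We have shown:

\begin{lemma}\label{lem:inequality}
Let $F$ be a marked frame, let $p,q\in F$ be distinct points with $f(p)=f(q)=0$, and let $d\in\R$. Then $F$ extends to a marked frame whose solution space is mapped homeomorphically, by restriction, onto the set of solutions of $F$ with $y_q-y_p\geq d$. The extension contains a directed path from $p$ to $q$, and every new point lies on a closed directed walk through $p$.
\end{lemma}

\subsection{Simplicial Complexes as Solution Spaces}

\begin{proposition}\label{prop:complex}
For every non-empty finite simplicial complex $K$, there is a strongly connected marked frame whose solution space is homeomorphic to $|K|$.
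\end{proposition}
\begin{proof}
Let $W$ be the vertex set of $K$. By radial projection, $|K|$ is homeomorphic to the set of $y\in[0,1]^W$ such that
\begin{equation}\label{eq:K}
\max_{v\in W}y_v=1,\qquad \min_{v\in N}y_v=0\quad\text{for every non-empty non-face } N\subseteq W.
\end{equation}
We rewrite this using only inequalities $y_q-y_p\geq d$ and betweenness conditions on pairwise disjoint triples of variables.

Introduce two variables with $y_\top-y_\bot=1$, which take the roles of the constants $1$ and $0$. An equation counts as two inequalities. To express $\min(y_p,y_q)$, introduce three new variables $y_u,y_m,y_w$ with
\[
y_u=y_p,\qquad y_w=y_q,\qquad y_m\leq y_u,\qquad y_m\leq y_w,\qquad y_m\text{ between }y_u\text{ and }y_w.
\]
These conditions are equivalent to $y_u=y_p$, $y_w=y_q$, and $y_m=\min(y_p,y_q)$. Reversing the two inequalities gives the maximum. By iteration we express \eqref{eq:K}. Finally, impose $y_\bot\leq y_p\leq y_\top$ for all other variables. The solutions of the resulting system, modulo constants, form a space homeomorphic to $|K|$.

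Represent the variables by points in the plane such that the betweenness triples are collinear in the given order and no other triple is collinear. Since the triples are disjoint, this is a frame. Mark it with $f=0$, so that all its collinear triples are flat. Now impose the inequalities one at a time by Lemma \ref{lem:inequality}. The inequalities $y_\bot\leq y_p\leq y_\top$ and $y_\bot-y_\top\geq-1$ give directed paths from $\bot$ through every $p$ to $\top$, and back to $\bot$. So the final marked frame is strongly connected.
\end{proof}

\subsection{Higher Rank}

\begin{theorem}\label{thm:universal}
Let $r\geq2$ and let $K$ be a non-empty finite simplicial complex. There is a finite spanning set $E\subset(\C^r)^*\setminus\{0\}$ such that $S^1\times|K|$ is homeomorphic to a proper open and closed subset of $\Sigma(\calM_E)$. If $K$ is a point, one can take $|E|=11r-10$.
\end{theorem}
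\begin{proof}
By Propositions \ref{prop:realize} and \ref{prop:complex}, there is $P_1\subset\C$ such that $\calM_{P_1}$ has an isolated set $\calZ_1\cong S^1\times|K|$. For $2\leq j\leq r-1$, let $P_j$ be the twelve-point set of Theorem \ref{thm:twelve}, with its isolated orbit $\calZ_j\cong S^1$. If $K$ is a point, use this set for $P_1$ as well. Translate each $P_j$ so that it contains $0$. In coordinates $s,t_1,\dots,t_{r-1}$ on $\C^r$, put
\[
E_j=\{s+pt_j\mid p\in P_j\},\qquad E=E_1\cup\dots\cup E_{r-1}.
\]
The sets $E_j$ have only the form $s$ in common, which gives the stated cardinality.

The support of a dependence cannot contain exactly one element of $E_j\setminus\{s\}$, and any two such elements have $s$ in their span. So a circuit either lies in one $E_j$ or is obtained by eliminating $s$ from two relations
\[
\lambda e+\mu h=s=\lambda'e'+\mu'h',
\]
where $e,h\in E_j\setminus\{s\}$ and $e',h'\in E_l\setminus\{s\}$ with $j\neq l$. Suppose that $X\in(S^1)^E$ restricts to a covector on every $E_j$. Then
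\[
k_1\ph(\lambda)X_e+k_2\ph(\mu)X_h=k_3X_s
\]
for some $k_1,k_2,k_3\geq0$ that are not all zero, and likewise for the primed relation. If $k_3=0$ or $k'_3=0$, then $X$ satisfies the eliminated circuit. Otherwise, scaling to $k_3=k_3'=1$ and subtracting gives the same conclusion. Thus $X\in(S^1)^E$ is a covector if and only if all its restrictions to the $E_j$ are.

Let $\calZ$ be the set of $X\in(S^1)^E$ with $X|_{E_j}\in\calZ_j$ for all $j$. It is open and closed among the covectors with full support, and restriction to $E_1$ identifies it with $\calZ_1$. If $Y\leq X\in\calZ$ is a covector, then each $Y|_{E_j}$ is $0$ or $X|_{E_j}$. Since $s$ lies in all $E_j$, we have $Y=0$ or $Y=X$. So $\calZ$ is isolated, and Lemma \ref{lem:isolated} applies.
\end{proof}

\section{The Limit Theorem}

Fix a complex vector space $V$ of dimension $r\geq1$ and let $S(V)$ be the unit sphere of a Hermitian norm. In this section, we compare $S(V)$ with the compact Hausdorff space
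\[
\calX(V)=\varprojlim_E\Sigma(\calM_E),
\]
where $E$ runs through the finite spanning subsets of $V^*\setminus\{0\}$.

A point of $\calX(V)$ is a function $z\colon V^*\setminus\{0\}\to\C$ of maximal modulus $1$ that satisfies all circuits. We set $z(0)=0$. The circuits with two elements give $z(\lambda e)=\ph(\lambda)z(e)$ for all $\lambda\in\C$. Moreover, the family $z(e),z(h),-z(e+h)$ is balanced for all $e,h\in V^*$. This is a circuit condition if $e,h$ are independent, and it follows from homogeneity otherwise. In particular:
\begin{enumerate}[(i)]
\item If $|z(h)|<|z(e)|$, then $z(e+h)=z(e)$.
\item If $z(e)$ and $z(h)$ have modulus $1$ and positive real part, then so does $z(e+h)$.
\end{enumerate}
The proof of the next lemma adapts the separation argument for signed seminorms over $\R$ in \cite[\S 7]{KK24}.

\begin{lemma}\label{lem:separation}
For every $z\in\calX(V)$ there is a unique $y\in S(V)$ such that $z(e)=\ph e(y)$ for all $e\in V^*$ with $e(y)\neq0$.
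\end{lemma}
\begin{proof}
By homogeneity and (ii), the set
\[
A=\{e\in V^*\mid |z(e)|=1,\ \re z(e)>0\}
\]
is non-empty and convex. It does not contain $0$, so some non-zero real linear functional is non-negative on $A$. After scaling, this functional is $e\mapsto\re e(y)$ for some $y\in S(V)$.

Let $|z(e)|=1$. If $\re(\lambda z(e))>0$, then $\lambda e\in A$, so $\re(\lambda e(y))\geq0$. As this holds for all such $\lambda\in\C$, we get $e(y)\in\R_{\geq0}\,z(e)$. Now let $|z(h)|<1$. By (i), we have $z(e+\lambda h)=z(e)$ for all $\lambda\in\C$. Hence $e(y)+\lambda h(y)$ stays on a fixed ray, which forces $h(y)=0$. This proves existence.

If $y'$ also has the stated property, then $\ph e(y)=\ph e(y')$ whenever both are non-zero. So $y'$ is a positive multiple of $y$, and $y'=y$.
\end{proof}

We write $\pi\colon\calX(V)\to S(V)$ for the map $z\mapsto y$.

\begin{lemma}\label{lem:fibers}
The map $\pi$ is continuous and surjective, and its fibers are contractible.
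\end{lemma}
\begin{proof}
The graph of $\pi$ is given by the closed conditions $e(y)=|e(y)|\,z(e)$ for $e\in V^*$. Since $S(V)$ is compact, $\pi$ is continuous. The function $z_y(e)=\ph e(y)$ lies in the fiber over $y$.

Let $z$ be in the same fiber and put $z_t=(1-t)z_y+tz$ for $0\leq t\leq1$. Then $z_t(e)=\ph e(y)$ if $e(y)\neq0$, and $z_t(e)=tz(e)$ otherwise. Consider a circuit $\lambda$. If all elements of its support vanish at $y$, then its terms for $z_t$ are those for $z$ multiplied by $t$. Otherwise, the terms with $e(y)\neq0$ have modulus $1$, and $0$ lies in their convex hull because $\sum_e\lambda_e e(y)=0$. In both cases $z_t$ satisfies $\lambda$. So the fiber is star-shaped with center $z_y$.
\end{proof}

We use two standard facts about compact Hausdorff spaces \cite[Chapter 6]{Spa66}. \v{C}ech cohomology takes inverse limits to direct limits. By the Vietoris--Begle theorem, a continuous surjection with acyclic fibers induces an isomorphism on \v{C}ech cohomology.

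\begin{theorem}\label{thm:limit}
There are isomorphisms
\[
\varinjlim_E H^*\big(\Sigma(\calM_E)\big)\cong H^*\big(\calX(V)\big)\cong H^*(S^{2r-1}).
\]
For every $E$ there is a decomposition $H^*(\Sigma(\calM_E))\cong H^*(S^{2r-1})\oplus N_E$ and a finite set $E'\supseteq E$ such that $N_E$ maps to zero in $H^*(\Sigma(\calM_{E'}))$.
\end{theorem}
\begin{proof}
The isomorphisms follow from Lemma \ref{lem:fibers} and the two facts above. Let $B\subseteq E$ be a basis. Then $\Sigma(\calM_B)$ is the boundary of the unit polydisc in $\C^B$. The two maps
\[
z\longmapsto\big(z(e)\big)_{e\in B},\qquad z\longmapsto\big(e(\pi(z))\big)_{e\in B}
\]
from $\calX(V)$ to $\C^B\setminus\{0\}$ are linearly homotopic, because they have the same phase at every coordinate where the second one is non-zero. Hence the composition
\[
H^*\big(\Sigma(\calM_B)\big)\longrightarrow H^*\big(\Sigma(\calM_E)\big)\longrightarrow H^*\big(\calX(V)\big)
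\]
is an isomorphism. This gives the decomposition, with $N_E$ the kernel of the second map. The group $N_E$ is finitely generated and vanishes in the direct limit, so it vanishes at a finite stage.
\end{proof}

\section{The Case of Small Corank}

We finish by showing that realizable counterexamples need corank at least three. The proof deletes one element at a time.

\begin{proposition}\label{prop:corank}
If $\dim V=r$ and $|E|\leq r+2$, then $\Sigma(\calM_E)$ is homotopy equivalent to $S^{2r-1}$.
\end{proposition}
\begin{proof}
This is clear if $|E|=r$. Otherwise, choose $e\in E$ such that $E'=E\setminus\{e\}$ spans $V^*$, and consider the restriction $\Sigma(\calM_E)\to\Sigma(\calM_{E'})$. Fix $z\in\Sigma(\calM_{E'})$. A circuit through $e$ confines $z_e$ to a closed disc around $0$, possibly of radius zero, if its other terms are balanced. If they are not, it confines $z_e$ to a closed arc of angle less than $\pi$ on a circle around $0$. In both cases the radius is the maximal modulus of the other terms. Every non-empty fiber is therefore a point, an arc, or a disc. A surjection between compact polyhedra with such fibers is a homotopy equivalence \cite{Sma57}. By induction, it suffices to show that $z$ extends.

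If $|E|=r+1$, there is only one circuit up to scaling, and we are done. Let $|E|=r+2$. Then $E'$ has a unique circuit $\lambda^0$ up to scaling. Let $C$ be its support and put $m=\max_{h\in C}|z_h|$. Normalize the circuits through $e$ by $\lambda_e=1$. Any two of them differ by a multiple of $\lambda^0$, so they have the same terms on $E'\setminus C$. If $m=0$, or if one of these common terms has modulus greater than $m$, then all of them impose the same condition on $z_e$, and $z$ extends.

In the remaining case, $m>0$ and all terms on $E'$ have modulus at most $m$. Since $z$ satisfies $\lambda^0$, there are numbers $k_h\geq0$ for $h\in E'$, not all zero and supported on $\{h\in C\mid|z_h|=m\}$, with $\sum_h\lambda^0_hk_hz_h=0$. As $\lambda^0$ spans the dependences of $E'$, there is $y\in V$ with $h(y)=k_hz_h$ for all $h\in E'$.

If $e(y)\neq0$, put $z_e=m\ph e(y)$. For every circuit $\lambda$ through $e$, the equation $\sum_h\lambda_hh(y)=0$ then shows that $z$ satisfies $\lambda$. If $e(y)=0$, the same equation shows that every circuit whose support meets that of $k$ is satisfied as soon as $|z_e|\leq m$. At most one normalized circuit misses the support of $k$, since $\lambda^0$ does not. We choose $z_e$ with $|z_e|\leq m$ so that this circuit, if it exists, is satisfied as well.
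\end{proof}

\subsection*{Outlook}

\emph{The smallest corank.} By Theorem \ref{thm:twelve} and Proposition \ref{prop:corank}, the smallest corank of a realizable matroid whose covector space is not a homotopy sphere of the expected dimension lies between $3$ and $10$. We do not know its value.

\emph{Oriented matroids.} Every oriented matroid is a tropical phased matroid via $\{0,\pm1\}\subset\Phi$. Our examples are not of this form, so the representation problem remains open for this class.

\end{document}
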